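\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}
\allowdisplaybreaks
\newcommand{\nnl}{\nonumber\\}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bs}{\boldsymbol}

\title{Radiated momentum of spinning bodies\\ in quadratic modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the scalar radiation emitted when two spinning bodies without scalar hair scatter in Gauss-Bonnet and Chern-Simons gravity.
We sum the unitarity part of the tree-level waveform to all orders in both spins, and we calculate the total radiated four-momentum at order $G^3$, in closed form and for arbitrary velocity.
The result includes the spin-orbit terms for aligned spins, together with the 4-particle contact term, whose coefficient we fix for weakly self-gravitating bodies.
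The two-loop integrals are evaluated by integrating over a line of impact parameters, which makes them Gaussian.
The same method shows that $\log[(\gamma+1)/2]$ is the only transcendental function at any order in spin.
In the absence of contact terms, we also obtain the difference between the losses in the two theories to all orders in spin.
}

\begin{document}
\maketitle

%=================================================
\section{Introduction}
%=================================================

Gravitational wave observations~\cite{LIGO} have made the radiation from compact binaries a testing ground for general relativity (GR). On the theory side, the post-Minkowskian (PM) expansion describes this radiation order by order in $G$, with no restriction on velocities. The Kosower-Maybee-O'Connell (KMOC) formalism~\cite{KMOC,CGKO} relates it to scattering amplitudes.

In GR, the leading waveform of Kovacs and Thorne~\cite{KT} has been extended to spinning bodies~\cite{DGN,AHHH,BBCGT}. The total radiated momentum is a two-loop quantity, and it was obtained for arbitrary velocity only decades after the waveform, using integration by parts and differential equations~\cite{HPRZ}. Spin effects were added in Ref.~\cite{RVW}, and are now available at the next PM order~\cite{4PM}. Less is known beyond GR. In scalar-tensor theories the conservative dynamics has reached the third PM order~\cite{BJM,ADLW}, while the losses have mostly been studied at small velocities, see e.g.\ Ref.~\cite{YSYT}.

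In this article we consider the shift-symmetric scalar Gauss-Bonnet (SGB) and dynamical Chern-Simons (DCS) theories,
\begin{align}
\label{eq:L}
{\cal L}=\sqrt{-g}\Big\{\frac{\mpl^2}{2}R+\frac12(\partial\phi)^2+\frac{\mpl}{\Lambda^2}\phi\big[\alpha R_{\rm GB}^2+\tilde\alpha R_{\rm CS}^2\big]\Big\},
\qquad \hat\alpha\equiv\alpha+i\tilde\alpha ,
\end{align}
with matter that has no scalar hair. Falkowski and Marinellis~\cite{FM1} derived the 5-particle amplitude for scalar emission in this setting, and later treated bodies with hair~\cite{FM2}. Ref.~\cite{FM1} gives the waveform explicitly through linear order in spin, and the higher orders of its unitarity part as an infinite series of derivatives. The emitted power is obtained there in limiting cases or by numerical integration over angles, and the coefficient of the 4-particle contact term is left free. To our knowledge the total loss has not been calculated.

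We go beyond these results as follows. Our main result is the radiated four-momentum at order $G^3$ for arbitrary velocity, Eqs.~\eqref{eq:main}--\eqref{eq:B}. It includes the terms linear in aligned spins, with the contact term. For arbitrary spin orientations and contact terms, we reduce every order in spin to a finite algebraic calculation and determine which functions can appear. For the unitarity amplitude, two quantities are summed to all orders in both spins: the waveform, Eq.~\eqref{eq:W}, and the part of the loss that distinguishes SGB from DCS, Eq.~\eqref{eq:allspin}. Finally, we match the contact term for weakly self-gravitating bodies, Eq.~\eqref{eq:match}.

The two resummations rest on the Newman-Janis shift~\cite{NJ}, whose role in scattering is well known~\cite{Vines,AHO}. It has been applied to gravitational waveforms in the Regge limit in Ref.~\cite{ADGR}. For the waveform we also use the residue formula of Ref.~\cite{DGN}. The method we use for the two-loop integrals appears to be new.

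The plan is the following. Section~\ref{sec:obs} defines the observables. In Section~\ref{sec:toy} we introduce the method on the electromagnetic toy model of Ref.~\cite{FM1}, where all steps fit on a page. Section~\ref{sec:gr} contains the results in gravity. Appendix~\ref{app:int} derives the integration rules, Appendix~\ref{app:tab} lists intermediate expressions, and Appendix~\ref{app:wave} derives the waveform.

We use the mostly minus metric, $\hbar=c=1$, and $\mpl^{-2}=8\pi G$. Bold symbols are 3-vectors. The bodies have masses $m_i$, worldlines $b_i+u_i\tau$, and spins $m_ia_i$. We abbreviate
\begin{align}
\gamma=u_1u_2,\qquad p=\sqrt{\gamma^2-1},\qquad \delta=\frac{\gamma-1}{2},\qquad \Gamma=\frac{\gamma+1}{2}.
\end{align}

%=================================================
\section{Observables for scalar emission}
\label{sec:obs}
%=================================================

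At leading order the radiation is determined by the Fourier transform $J(k)$ of the source in the scalar wave equation. In the KMOC formalism~\cite{CGKO},
\begin{align}
J(k)=\int\frac{d^4w_1}{(2\pi)^2}\,\delta(u_1w_1)\delta(u_2w_2)\,e^{iw_1b_1+iw_2b_2}\cA,
\qquad \cA=\frac{{\cal M}_5^{\rm cl}}{4m_1m_2},
\end{align}
where $w_1+w_2=k$ and ${\cal M}_5^{\rm cl}$ is the classical 5-particle amplitude. The waveform, $\phi\simeq W/|\bs x|$ at retarded time $t$ and in the direction $n=(1,\bs n)$, and the radiated momentum are
\begin{align}
\label{eq:obs}
W=\frac1{4\pi}\int\frac{d\omega}{2\pi}e^{-i\omega t}J(\omega n),
\qquad
P^\mu=\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2)\theta(k^0)\,k^\mu|J(k)|^2 .
\end{align}

Let body 2 move along $+z$ in the rest frame of body 1. Each $w_i$ is purely spatial in the rest frame of body $i$. We call these 3-momenta $-\bs L_1$ and $\bs L_2$, with $\bs L_i=(x_i,y_i,M_i)$. Then
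\begin{align}
D_i\equiv-w_i^2=\bs L_i^2,\qquad ku_1=pM_2,\qquad ku_2=pM_1,\qquad \bs k_\perp=\bs L_{2\perp}-\bs L_{1\perp}.
\end{align}
With $\bs b=(\bs b_1-\bs b_2)_\perp$, and up to an overall phase,
\begin{align}
\label{eq:J2}
J=\frac1p\int\frac{dx_1dy_1}{(2\pi)^2}\,e^{i(x_1b_x+y_1b_y)}\cA .
\end{align}
For $\bs b$ along $+x$, the orbital angular momentum points along $+y$.

The boost between the two rest frames acts on the field $\bs E+i\bs B$ as the complex rotation ${\cal R}\bs v=v_z\hat{\bs z}+\gamma\bs v_\perp+ip\,\hat{\bs z}\times\bs v_\perp$. The amplitudes are therefore built from $Y_+=\bs L_1\cdot{\cal R}\bs L_2$ and its conjugate:
\begin{align}
Y_\pm=M_1M_2+\gamma(x_1x_2+y_1y_2)\mp ip\,(x_1y_2-y_1x_2).
\end{align}

%=================================================
\section{Toy model: dilaton and axion in QED}
\label{sec:toy}
%=================================================

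\subsection{Setup}

Consider two spinless charges $Q_ie$ and a scalar coupled through $-\phi(\alpha FF+\tilde\alpha F\tilde F)/2\Lambda$. The source is $\re[\hat\alpha^*(\bs E+i\bs B)^2]/\Lambda$, where the orientation is a convention that fixes the sign of $\tilde\alpha$. The cross term of the two Coulomb fields gives the amplitude of Ref.~\cite{FM1},
\begin{align}
\cA=\kappa_0\,\frac{\hat\alpha^*Y_++\hat\alpha Y_-}{D_1D_2},\qquad \kappa_0=\frac{Q_1Q_2e^2}{\Lambda}.
\end{align}

\subsection{Integration method}
\label{sec:method}

The dependence of $P^\mu$ on $\bs b$ follows from scaling and rotational symmetry. It is thus enough to know its integral over $b_y$ at fixed $b_x>0$. This line avoids $\bs b=0$, so no regulator is needed.

Write $(y_i,M_i)=\rho_i(\cos\theta_i,\sin\theta_i)$ with $0<\theta_i<\pi$. The $x_1$ integral
\begin{align}
F\equiv\int\frac{dx_1}{2\pi}\,e^{ix_1b_x}\cA
\end{align}
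is the sum of two residues, at $x_1=i\rho_1$ and at $x_2=i\rho_2$. The on-shell condition for $k$ becomes
\begin{align}
\label{eq:cone}
k_x^2+\rho_1^2+\rho_2^2=2\sigma\rho_1\rho_2,\qquad \sigma\equiv\cos\theta_1\cos\theta_2+\gamma\sin\theta_1\sin\theta_2 ,
\end{align}
which requires $1\le\sigma\le\gamma$. Define $c=\sqrt{(\sigma+1)/2}$ and $s=\sqrt{(\sigma-1)/2}$. The cone \eqref{eq:cone} is parametrized by one complex number $\mu$:
\begin{align}
\nu=c\mu+s\bar\mu,\qquad \rho_1=|\mu|^2,\qquad \rho_2=|\nu|^2,\qquad k_x=2cs\,{\rm Im}\,\mu^2 .
\end{align}
These variables obey
\begin{align}
\label{eq:fact}
\rho_1+\rho_2+ik_x=2c\mu\bar\nu,\qquad \rho_2-\rho_1+ik_x=2s\mu\nu .
\end{align}
The second identity also gives $\int d\rho_1d\rho_2dk_x\,\delta(k^2)=\int d^2\mu$, taken over the whole plane. Using $d^4k=p\,dM_1dM_2dk_xdk_y$ and Parseval's theorem in $y_1$, we obtain
\begin{align}
\label{eq:master}
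\int db_y\,P^\mu=\frac{1}{(2\pi)^4p}\int_{\sigma>1}d\theta_1d\theta_2\int d^2\mu\;\rho_1\rho_2\,k^\mu|F|^2 .
\end{align}
This integral converges absolutely. Indeed, the sum of the two residues is a divided difference, so it stays regular when the poles collide. It decays as $e^{-b_x\min\rho_i}$, and $\rho_1/\rho_2$ is bounded above and below.

Next we trade the angles for two rapidities $\chi,\psi$. With $\tau=\sin\theta_1\sin\theta_2+\gamma\cos\theta_1\cos\theta_2$, set
\begin{align}
\label{eq:chipsi}
2s^2e^{\pm\chi}=\gamma-\tau\pm p(\cos\theta_1-\cos\theta_2),\qquad
2c^2e^{\pm\psi}=\gamma+\tau\pm p(\cos\theta_1+\cos\theta_2),
\end{align}
and $\chi_{1,2}=(\chi\pm\psi)/2$. Appendix~\ref{app:int} shows that this is consistent, and that
\begin{align}
\label{eq:omega}
ku_1=2cs\,\rho_2\cosh\chi_1,\qquad ku_2=2cs\,\rho_1\cosh\chi_2 .
\end{align}
In terms of $z_i^\pm=x_i\pm i\rho_i$ we have $D_i=z_i^+z_i^-$ and
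\begin{align}
2Y_+=s^2\big(z_1^+z_2^+e^{\chi}+z_1^-z_2^-e^{-\chi}\big)+c^2\big(z_1^+z_2^-e^{\psi}+z_1^-z_2^+e^{-\psi}\big),
\end{align}
while $Y_-$ follows from $(\chi,\psi)\to-(\chi,\psi)$. By Eq.~\eqref{eq:fact}, at the first pole $(z_2^+,z_2^-)=2i\nu(c\bar\mu,-s\mu)$, and at the second $(z_1^+,z_1^-)=2i\mu(c\bar\nu,s\nu)$. Hence everything factorizes:
\begin{align}
\label{eq:poles}
x_1=i\rho_1:&\quad Y_\pm=2cs\rho_1\nu\,U_\pm,&& D_2=4cs\rho_1\nu^2,&& U_\pm=c\mu e^{\pm\psi}-s\bar\mu e^{\pm\chi},\nnl
x_2=i\rho_2:&\quad Y_\pm=-2cs\rho_2\mu\,V_\pm,&& D_1=-4cs\rho_2\mu^2,&& V_\pm=c\nu e^{\mp\psi}+s\bar\nu e^{\pm\chi}.
\end{align}

The two residues carry the factors $E_1=e^{-b_x\rho_1}$ and $E_2=e^{-b_x(\rho_2+ik_x)}$, so the $\mu$ integral is Gaussian. For $f$ homogeneous of degree $2n$ in $\mu,\bar\mu$, its integrals against $|E_1|^2$, $|E_2|^2$ and $\bar E_1E_2$ equal $\pi n!/(2b_x)^{n+1}$ times, respectively,
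\begin{align}
\label{eq:gauss}
\langle f\rangle_1=[\mu^n\bar\mu^n]f,\qquad
\langle f\rangle_2=[\nu^n\bar\nu^n]f,\qquad
\langle f\rangle_\times=c^{-n-2}[\mu^n\bar\nu^n]f .
\end{align}
The square bracket extracts a coefficient after $f$ is written in the indicated pair of variables.

What remains is a sum of terms $g(\sigma)e^{j\chi+j'\psi}$ with $|j|=n+\frac12$ and $|j'|=n'+\frac12$. Let $I$ denote integration from 1, so that $I^{m+1}g=\int_1^\gamma d\sigma\,(\gamma-\sigma)^mg(\sigma)/m!$. Then
\begin{align}
\label{eq:ang}
\int d\theta_1d\theta_2\;cs\,f=\pi\,\cI[f],\qquad
\cI\big[g\,e^{j\chi+j'\psi}\big]=I\,{\sf y}_n(I/s^2)\,{\sf y}_{n'}(I/c^2)\,g ,
\end{align}
with all powers of $I$ placed on the left. Here ${\sf y}_n$ are the Bessel polynomials~\cite{KF},
\begin{align}
{\sf y}_n(x)=\sum_{k=0}^n\frac{(n+k)!}{(n-k)!\,k!}\Big(\frac x2\Big)^k .
\end{align}
An extra factor of $p\cos\theta_1$ acts as $I\partial_{\chi_1}$, and a factor of $p\cos\theta_2$ acts as $-I\partial_{\chi_2}$. These rules are derived in Appendix~\ref{app:int}.

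One symmetry will be used repeatedly. Reality of the source gives $|J(-k)|=|J(k)|$, so the integral in Eq.~\eqref{eq:obs} taken over the past light cone equals $-P^\mu$. The reflection $M_i\to-M_i$ maps one cone to the other. Therefore \emph{only the part of $k^\mu|J|^2$ that is odd in $(M_1,M_2)$ contributes}. Without spin this gives $\bs P_\perp=0$, and the $1\leftrightarrow2$ symmetry then implies
\begin{align}
P^\mu=(Pu_1)\,\frac{u_1^\mu+u_2^\mu}{\gamma+1}.
\end{align}

\subsection{Radiated momentum}

For the toy model, Eq.~\eqref{eq:poles} gives $F=\kappa_0(\hat\alpha^*F_++\hat\alpha F_-)$ with
\begin{align}
F_\pm=\frac{U_\pm E_1}{4\rho_1\nu}+\frac{V_\pm E_2}{4\rho_2\mu}.
\end{align}
The measure is invariant under the reflection of $\chi,\psi$ that exchanges the helicities. Thus only the products $F_+\bar F_\lambda$ with $\lambda=\pm$ are needed, and the two mixed terms in each contribute equally. Since $Pu_1\propto b^{-3}$ and $\int db_y\,b^{-3}=2/b_x^2$,
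\begin{align}
Pu_1&=\frac{\kappa_0^2}{512\pi^2pb^3}\Big[|\hat\alpha|^2f_++\re(\hat\alpha^2)f_-\Big],\nnl
f_\lambda&=\cI\Big[\cosh\chi_1\Big(\big\langle\rho_2U_+\bar U_\lambda/\rho_1\big\rangle_1+\big\langle V_+\bar V_\lambda\big\rangle_2+2\big\langle\nu V_+\bar U_\lambda/\mu\big\rangle_\times\Big)\Big].
\end{align}
With $A_\lambda=c^2e^{(1+\lambda)\psi}+s^2e^{(1+\lambda)\chi}$, the three brackets are
\begin{align}
\langle\ \rangle_1&=\sigma A_\lambda-c^2s^2\big(e^{\psi+\lambda\chi}+e^{\chi+\lambda\psi}\big),\qquad
\langle\ \rangle_2=A_\lambda|_{\psi\to-\psi},\nnl
\langle\ \rangle_\times&=c^{-4}e^{(\lambda-1)\psi}\big[1-s^2(1+e^{2\lambda\chi_2})(2+e^{2\chi_1})\big].
\end{align}
The rule \eqref{eq:ang} turns them into
\begin{align}
f_+&=IT+I^2\Big(7+6s^2-\frac{10}{c^4}+\frac3{c^6}\Big)+I^3\Big(5+\frac3{c^2}+\frac3{c^4}-\frac1{c^6}\Big),\nnl
f_-&=IT+I^2\Big(-\sigma-\frac{14}{c^4}+\frac{15}{c^6}\Big)+I^3\Big(-\frac8{c^6}+\frac9{c^8}\Big),
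\end{align}
where $T=2c^4-12/c^2+14/c^4$. Poles at $s=0$ appear in the individual brackets of $f_+$ and cancel in the sum. Integrating,
\begin{align}
f_+=12\delta^2\log\Gamma+\frac{2\delta(4-2\delta+11\delta^2+6\delta^3)}{\Gamma},\qquad
f_-=\frac{2\delta(4-2\delta-\delta^2)}{\Gamma}.
\end{align}
At small velocity $v$, the dilaton loss $\propto(f_++f_-)/p$ scales as $v$. The axion loss $\propto(f_+-f_-)/p$ scales as $v^5$.

%=================================================
\section{Gravity with SGB/DCS couplings}
\label{sec:gr}
%=================================================

\subsection{Scalar emission amplitude}

Let ${\cal Q}_{ij}=E_{ij}+iB_{ij}$ be formed from the electric and magnetic parts of the Weyl tensor. In vacuum $R_{\rm GB}^2+iR_{\rm CS}^2=8{\cal Q}_{ij}{\cal Q}_{ij}$, which again fixes the sign convention for $\tilde\alpha$. A minimally coupled spinning body at rest has
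\begin{align}
{\cal Q}_{ij}=-Gm\,\partial_i\partial_j\frac{1}{|\bs x-i\bs a|},
\end{align}
and a boost acts with one factor of ${\cal R}$ on each index. The cross term of the two fields in the scalar equation of motion gives
\begin{align}
\label{eq:AU}
\cA_U=\kappa\,\frac{\hat\alpha^*Y_+^2e^{\Sigma}+\hat\alpha Y_-^2e^{-\Sigma}}{D_1D_2},\qquad
\Sigma=\bs L_2\cdot\bs a_2-\bs L_1\cdot\bs a_1,\qquad
\kappa=\frac{2m_1m_2}{\mpl^3\Lambda^2},
\end{align}
with each spin measured in its own rest frame. Up to terms without poles, this is the unitarity amplitude of Ref.~\cite{FM1}.

At linear order in spin there is a single 4-particle contact term for each body~\cite{FM1}. For a graviton of negative helicity, the $O(a)$ part of the 4-particle amplitude of body $i$ is proportional to
\begin{align}
\langle3|p\,q|3\rangle\Big[2\hat\alpha\,\frac{qa}{q^2}\langle3|p\,q|3\rangle-\hat C_i\langle3|p\,a|3\rangle\Big],
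\end{align}
where $p$ and $q$ are here the momentum of the body and the momentum transfer, and $\hat C_i=C_i+i\tilde C_i$. The corresponding term in the emission amplitude is
\begin{align}
\label{eq:AC}
\cA_C=\frac{\kappa}{2D_2}\Big[\hat C_1^*\,Y_+\,\bs a_1\cdot{\cal R}\bs L_2-\hat C_1\,Y_-\,\bs a_1\cdot\bar{\cal R}\bs L_2\Big]+(1\leftrightarrow2).
\end{align}

The coefficient can be matched when the body is weakly self-gravitating and its matter couples only to the metric. Linearized gravity then holds inside the body too. The Ricci tensors of the two bodies do not overlap, so the cross term of the source is still $16\,{\cal Q}_{1ij}{\cal Q}_{2ij}$, with the Weyl tensors understood as distributions. A current dipole gives $h_{0i}\propto(\bs\ell\times\bs a)_i/\bs\ell^2$ in momentum space, and $B_{ij}$ is the symmetrized gradient of its curl:
\begin{align}
B_{ij}\propto\frac{\ell_{(i}\big[\ell_{j)}\,\bs\ell\cdot\bs a-a_{j)}\,\bs\ell^2\big]}{\bs\ell^2}.
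\end{align}
The first term is the $O(a)$ part of Eq.~\eqref{eq:AU}. The second has the form \eqref{eq:AC}, with
\begin{align}
\label{eq:match}
\hat C_i=2\hat\alpha .
\end{align}
This holds at leading order in the compactness of the body. Below we keep $\hat C_i$ general.

\subsection{Waveforms}

The factor $e^\Sigma$ in Eq.~\eqref{eq:AU} is the shift $b_i\to b_i+ia_i$. To exploit it we need the spinless waveform of a single helicity, written covariantly for arbitrary $b_i$.

Take the point where worldline 1 crosses the null plane $nx=t$, namely $b_1+u_1(t-nb_1)/(nu_1)$. In the rest frame of body 2, let $\bs R$ be the position of this point relative to body 2, and let $\bs u$ and $\bs n$ be the spatial parts of $u_1$ and $n$. Define $\omega_i=nu_i$, $r=\sqrt{\bs R^2}$, and
\begin{align}
u_\parallel=\frac{\bs u\cdot\bs R}{r},\qquad n_\parallel=\frac{\bs n\cdot\bs R}{r},\qquad
q=\bs u\cdot\bs n-u_\parallel n_\parallel,\qquad e=\frac{\bs n\cdot(\bs u\times\bs R)}{r}.
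\end{align}
We show in Appendix~\ref{app:wave} that the waveform of the unitarity amplitude is
\begin{align}
\label{eq:W}
W_U&=-\frac{m_1m_2}{8\pi^2\mpl^3\Lambda^2}\,\re\Big[\hat\alpha^*\,\partial_t^2\big(H_{12}+H_{21}\big)\Big]_{b_i\to b_i+ia_i},\nnl
H_{12}&=\frac1r\bigg[\frac{(2\gamma^2-1)q+2i\gamma u_\parallel e}{p^2-u_\parallel^2}
+\frac{2\omega_2(\omega_2q-in_\parallel e)}{\omega_2^2-n_\parallel^2}+2\omega_1-4\gamma\omega_2\bigg],
\end{align}
where $H_{21}$ follows from $1\leftrightarrow2$. The bracket is a rational function of $\bs R$, and the branch of $r$ is continued from $a_i=0$. The Taylor series of this algebraic function in $a_1,a_2$ is the complete spin expansion of the waveform, for any orientation of the spins.

\subsection{Radiated momentum}

In gravity the residues are simpler than in the toy model, because the denominators in Eq.~\eqref{eq:poles} cancel. Without spin, $F=\kappa(\hat\alpha^*F_++\hat\alpha F_-)$ with
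\begin{align}
\label{eq:Fgr}
F_\pm=\frac{cs}{2}\big(U_\pm^2E_1-V_\pm^2E_2\big).
\end{align}
For a monomial $\varrho$ in $\rho_1,\rho_2$, define
\begin{align}
\Pi_\lambda(\varrho)=\langle\varrho\,U_+^2\bar U_\lambda^2\rangle_1+\langle\varrho\,V_+^2\bar V_\lambda^2\rangle_2-2\langle\varrho\,V_+^2\bar U_\lambda^2\rangle_\times .
\end{align}
The Gaussian integral for $Pu_1$ has $n=5$, and $\int db_y\,b^{-7}=16/(15b_x^6)$. Equation~\eqref{eq:master} then gives $Pu_1={\cal N}[|\hat\alpha|^2\cF_++\re(\hat\alpha^2)\cF_-]$, where
\begin{align}
\label{eq:Fdef}
{\cal N}=\frac{225\,\kappa^2}{2048\pi^2pb^7}=\frac{225\pi\,G^3m_1^2m_2^2}{\Lambda^4\,p\,b^7},\qquad
\cF_\lambda=\cI\big[c^2s^2\cosh\chi_1\,\Pi_\lambda(\rho_1\rho_2^2)\big].
\end{align}

Now give body 1 a spin $\bs a_1=a_1\hat{\bs y}$. The unitarity amplitude multiplies $F_\pm$ by $1\mp a_1\rho_1\cos\theta_1$. At linear order this cancels in $F_+\bar F_-$. In $|F_+|^2$ it leads to
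\begin{align}
\label{eq:Gdef}
\cG_1=I\,\cI\big[c^2s^2\partial_{\chi_1}\big(\cosh\chi_1\,\Pi_+(\rho_1^2\rho_2^2)\big)\big],\qquad
\cG_2=I\,\cI\big[c^2s^2\partial_{\chi_1}\big(\cosh\chi_2\,\Pi_+(\rho_1^3\rho_2)\big)\big],
\end{align}
for $Pu_1$ and $Pu_2$ respectively. The contact term has only the second pole. Its positive helicity part adds
\begin{align}
-\tfrac12\kappa\,\hat C_1^*a_1\,cs\,\mu V_+\rho_2(\gamma\cos\theta_2-p)\,E_2
\end{align}
to $F$. The interference with Eq.~\eqref{eq:Fgr} leads to $\cB_{j\lambda}=-p^2\cB^0_{j\lambda}-\gamma\cB^1_{j\lambda}$, where
\begin{align}
\label{eq:Bdef}
\cB^0_{j\lambda}&=\cI[c^2s^2\,\Xi_{j\lambda}],\qquad \cB^1_{j\lambda}=I\,\cI[c^2s^2\,\partial_{\chi_2}\Xi_{j\lambda}],\nnl
\Xi_{j\lambda}&=\cosh\chi_j\Big(\big\langle\rho_1^j\rho_2^{4-j}\mu V_+\bar U_\lambda^2\big\rangle_\times-\big\langle\rho_1^j\rho_2^{4-j}\mu V_+\bar V_\lambda^2\big\rangle_2\Big).
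\end{align}
These terms have $n=6$. The structure $a_1b_x/b^9$ integrates to $32a_1/(35b_x^7)$, while $a_1b_y/b^9$ drops out of the line integral and also vanishes for aligned spin. Relative to the spinless case, the Gaussian and line integrals supply the factor $(3/b)(7/6)$, and the interference supplies $-2a_1/p$.

Putting this together, for spins $a_1,a_2$ along the orbital angular momentum we find $\bs P_\perp=0$ and
\begin{align}
\label{eq:main}
Pu_1&=\frac{225\pi\,G^3m_1^2m_2^2}{\Lambda^4\,p\,b^7}\bigg\{|\hat\alpha|^2\cF_++\re(\hat\alpha^2)\,\cF_-\nnl
&\quad-\frac{7}{pb}\sum_{j=1,2}a_j\Big[|\hat\alpha|^2\cG_j+\re(\hat C_j^*\hat\alpha)\,\cB_{j+}+\re(\hat C_j\hat\alpha)\,\cB_{j-}\Big]+O(a^2)\bigg\}.
\end{align}
The component $Pu_2$ follows from $(a_1,\hat C_1)\leftrightarrow(a_2,\hat C_2)$. The algebra in Eqs.~\eqref{eq:Fdef}--\eqref{eq:Bdef} is carried out in Appendix~\ref{app:tab}. The spinless functions are
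\begin{align}
\label{eq:F}
\cF_+&=140\,\delta^4\log\Gamma+\frac{\delta^3}{3\Gamma^3}\big(364-590\delta+894\delta^2+3765\delta^3+4197\delta^4\nnl
&\hspace{4.5cm}+2226\delta^5+630\delta^6+84\delta^7\big),\nnl
\cF_-&=\frac{\delta^3}{3\Gamma^3}\big(140-30\delta-30\delta^2-15\delta^3-3\delta^4\big).
\end{align}
The spin-orbit functions of the unitarity amplitude are
\begin{align}
\cG_1&=280\,\delta^5\log\Gamma+\frac{4\delta^4}{3\Gamma^3}\big(72-397\delta+159\delta^2+1395\delta^3+1587\delta^4+786\delta^5+198\delta^6+24\delta^7\big),\nnl
\cG_2&=224\,\delta^5\log\Gamma+\frac{16\delta^4}{3\Gamma^3}\big(14-98\delta-14\delta^2+210\delta^3+252\delta^4+119\delta^5+27\delta^6+3\delta^7\big),
\end{align}
and those of the contact term are
\begin{align}
\label{eq:B}
\cB_{1+}&=\frac{8\delta^3(1+71\delta)}{3\Gamma^3},&
\cB_{2+}&=\frac43\delta^3\Gamma^3(2+9\delta\Gamma)+\frac{164\,\delta^4}{\Gamma^3},\nnl
\cB_{1-}&=\frac{8\delta^3(35\delta-1)}{3\Gamma^3},&
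\cB_{2-}&=2\delta^3\Gamma^3+\frac{2\delta^3(118\delta-7)}{3\Gamma^3}.
\end{align}
The energy lost in the center-of-mass frame is $(m_1Pu_1+m_2Pu_2)/E$, where $E^2=m_1^2+m_2^2+2\gamma m_1m_2$.

\subsection{All orders in spin}

We first consider the unitarity amplitude with arbitrary spins. Its current has the form $J(k)=\hat\alpha^*J_+(k)+\hat\alpha\,\overline{J_+(-k)}$, where $J_+$ depends on the spins only through $b_i+ia_i$. The coefficient of $\hat\alpha^{*2}$ in $|J|^2$ is $J_+(k)J_+(-k)$, which involves no complex conjugation. This product is invariant under common translations and under sliding each $b_i$ along $u_i$. It is therefore the spinless expression, evaluated at the complex impact parameter
\begin{align}
\bs B=\bs b+i(\bs a_1-\bs a_2)_\perp .
\end{align}
To all orders in both spins, the part of the loss that depends on the phase of $\hat\alpha$ is then
\begin{align}
\label{eq:allspin}
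P^\mu_U\Big|_{\hat\alpha^2,\,\hat\alpha^{*2}}=\frac{225\pi\,G^3m_1^2m_2^2}{\Lambda^4\,p}\,\cF_-\;\re\bigg[\frac{\hat\alpha^{*2}}{(\bs B^2)^{7/2}}\bigg]\,\frac{u_1^\mu+u_2^\mu}{\gamma+1}.
\end{align}
This determines the whole difference between the SGB and DCS theories at equal coupling, and the whole $\alpha\tilde\alpha$ interference. For aligned spins $\bs B^2=b^2-(a_1-a_2)^2$. The interference requires a spin component along $\bs b$.

We now allow arbitrary local 4-particle contact terms with the same classical scaling as the unitarity amplitude. We claim that, \emph{at every order in the spins, each coefficient function in $P^\mu$ has the form}
\begin{align}
\label{eq:space}
R_0+R_1\log\frac{\gamma+1}{2},\qquad R_0,R_1\ \text{polynomials in }\gamma,\ p,\ 1/p .
\end{align}
In particular, the function ${\rm arccosh}\,\gamma$ of the GR result~\cite{HPRZ,RVW} never appears. The proof has four steps.

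First, at a fixed order in spin, $F$ is a combination of $E_1$ and $E_2$ with coefficients polynomial in $\mu,\bar\mu$. For the unitarity amplitude, Eq.~\eqref{eq:Fgr} is only multiplied by components of $\bs L_i$ evaluated at the poles. A contact term on body 1 contributes a polynomial divided by $D_2$. That polynomial is linear in the curvature of body 2, so it contains two powers of $\bs L_2=\rho_2(i,\cos\theta_2,\sin\theta_2)$. These cancel the $1/\rho_2$ of the residue. Thus Eq.~\eqref{eq:gauss} applies.

Second, the quantities $U_\pm^2$, $V_\pm^2$ and $py_i$ contain only integer powers of $e^\chi$ and $e^\psi$. By Eq.~\eqref{eq:omega}, each factor $M_i$ shifts both exponents by half-integers. Only terms odd in the $M_i$ contribute, as shown in Section~\ref{sec:method}. Thus Eq.~\eqref{eq:ang} applies to all of them.

Third, the substitutions $(s,\mu)\to(-s,i\mu)$ and $(c,\mu)\to(-c,i\mu)$ leave $\rho_i$, $k_x$, $y_i$, $csU_\pm^2$ and $csV_\pm^2$ unchanged, and they reverse the sign of $M_i$. The Gaussian integral is therefore a Laurent polynomial that is odd in both $c$ and $s$. After Eq.~\eqref{eq:ang}, the $\sigma$ integrand is rational, with poles at most at $\sigma=\pm1$. Absolute convergence of Eq.~\eqref{eq:master} excludes the pole at $\sigma=1$. Integrating from 1 to $\gamma$ gives the form \eqref{eq:space}.

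Finally, the line integral loses no information. At order $l$ in spin, a component of $P^\mu$ is $b^{-7-l}$ times a sum of harmonics $e^{im\varphi}$ in the azimuth of $\bs b$, with $|m|\le l+1$. Different harmonics multiply different spin structures, by rotational symmetry. The line integral rescales each of them by $\int_{-\pi/2}^{\pi/2}d\varphi\,\cos^{l+5}\varphi\,\cos m\varphi$, which is a positive constant for $|m|\le l+5$. This completes the proof, and it also gives a finite prescription for any order in spin.

\subsection{Discussion}

We now look at two limits, where the result can be compared with calculations that do not use the method of Section~\ref{sec:method}.

For a small relative velocity $v$ we have $\delta\simeq v^2/4$, and the spinless energy loss is
\begin{align}
\label{eq:NR}
E_\phi\simeq\frac{\pi G^3m_1^2m_2^2\,v^5}{\Lambda^4b^7}\Big(\frac{4725}{8}\alpha^2+\frac{525}{2}\tilde\alpha^2\Big).
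\end{align}
To check this, expand Eq.~\eqref{eq:AU} in multipoles. With $\bs r=\bs x_2-\bs x_1$,
\begin{align}
W\simeq\frac{m_1m_2}{8\pi^2\mpl^3\Lambda^2}\bigg[\alpha\,\partial_t^2\frac{3+(\bs n\cdot\hat{\bs r})^2}{r}+4\tilde\alpha\,\partial_t\frac{\bs n\cdot(\bs r\times\bs v)}{r^3}\bigg].
\end{align}
Along a straight line, $\int dt\,(\partial_t^3r^{-1})^2=1125\pi v^5/(1024b^7)$. In this unit the traceless part of $\partial_t^3(r_ir_j/r^3)$ has squared norm $128/3$, and $bv\,\partial_t^2r^{-3}$ has squared norm $7/5$. Hence
\begin{align}
\int dt\,d\Omega\,(\partial_tW)^2=\frac{1125\pi\,G^3m_1^2m_2^2v^5}{32\Lambda^4b^7}\Big[\Big(\frac{100}{9}+\frac{256}{45}\Big)\alpha^2+\frac{112}{15}\tilde\alpha^2\Big],
\end{align}
in agreement with Eq.~\eqref{eq:NR}.

In the DCS theory the contact term dominates the spin-orbit correction at small $v$. It induces on body 1 a scalar dipole proportional to $a_{1j}E_{ij}$, which is not suppressed by velocity. Equation~\eqref{eq:main} gives the relative correction $-\tilde C_1a_1/(2\tilde\alpha\,bv)$. For the matched value \eqref{eq:match} the loss is multiplied by $1-(a_1+a_2)/(bv)$, whereas the unitarity amplitude alone would give a correction of order $av/b$.

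For $\gamma\gg1$ the two theories become indistinguishable, and without spin
\begin{align}
\label{eq:UR}
Pu_1=Pu_2\simeq\frac{1575\pi}{32}\,\frac{G^3m_1^2m_2^2\,|\hat\alpha|^2\gamma^6}{\Lambda^4b^7}.
\end{align}
In this limit $Pu_2$ is dominated by the conversion of nearly real gravitons from body 2 in the field of body 1. In the rest frame of body 1, at frequency $\omega=\gamma M$ and polar angle $\theta$, one has $|J_+|\simeq\kappa\gamma\cos^2(\theta/2)M^2K_2(Mb)/2\pi$. Inserting this in Eq.~\eqref{eq:obs}, with $\int_0^\infty dx\,x^6K_2^2=4725\pi^2/4096$, reproduces Eq.~\eqref{eq:UR}. The spin of the body that supplies the gravitons multiplies $|J_+|^2$ by $1-4a/b$. This agrees with the limit $7\cG_1/(p\cF_+)\to4$.

%=================================================
\section{Conclusions}
%=================================================

We have calculated the four-momentum carried away by scalar waves when two bodies without hair scatter in the SGB/DCS theory, at order $G^3$ and for any velocity. The result, Eq.~\eqref{eq:main}, includes the spin-orbit terms for aligned spins. It has no free coefficient for weakly self-gravitating bodies, for which the contact term is fixed by Eq.~\eqref{eq:match}. For the unitarity amplitude we summed the waveform and the SGB--DCS difference to all orders in both spins. We also showed that a single logarithm suffices at every order in spin, whatever the contact terms.

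Several questions remain open. We have not summed the $|\hat\alpha|^2$ part of the loss in spin, and we have not computed the radiated angular momentum. Matching the contact terms of compact stars requires a strong-field calculation, and any scalar multipoles of such stars would have to be added along the lines of Ref.~\cite{FM2}. It would also be interesting to apply Eq.~\eqref{eq:master} to graviton emission in GR, where the amplitude has additional poles in $ku_i$.

\appendix

%=================================================
\section{Integrals}
\label{app:int}
%=================================================

\paragraph{Gaussian integrals.}
The first two rules in Eq.~\eqref{eq:gauss} are standard, given that $d^2\nu=d^2\mu$. For the third, $\bar E_1E_2=e^{-2b_xc\mu\bar\nu}$ and $\re(\mu\bar\nu)\ge(c-s)|\mu|^2$. Write $\mu^2=\rho_1e^{i\vartheta}$ and $\bar\nu=\mu\zeta$, so that $\zeta=ce^{-i\vartheta}+s$. Integration over $\rho_1$ gives
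\begin{align}
\int d^2\mu\;\mu^{2n-l}\bar\nu^l\,e^{-2b_xc\mu\bar\nu}
=\frac{n!}{2(2b_xc)^{n+1}}\int_0^{2\pi}d\vartheta\,e^{-i\vartheta}\zeta^{l-n-1}
=\frac{\pi\,n!\,\delta_{ln}}{c\,(2b_xc)^{n+1}},
\end{align}
because the circle traced by $\zeta$ encloses the origin. This holds for every integer $l$.

\paragraph{Angular variables.}
Put $\gamma=\cosh\eta$, $\cos\theta_i=\tanh\xi_i$, $\xi_\pm=\xi_1\pm\xi_2$ and $h=\sin\theta_1\sin\theta_2$. Then $2s^2=h(\gamma-\cosh\xi_-)$ and $2c^2=h(\gamma+\cosh\xi_+)$. Both signs in Eq.~\eqref{eq:chipsi} are solved by
\begin{align}
s\,e^{\pm\chi/2}=\sqrt h\,\sinh\frac{\eta\pm\xi_-}{2},\qquad
c\,e^{\pm\psi/2}=\sqrt h\,\cosh\frac{\eta\pm\xi_+}{2}.
\end{align}
Multiplying these relations gives $2cs\cosh\chi_{1,2}=p\sin\theta_{2,1}$, which is Eq.~\eqref{eq:omega}. The region $\sigma>1$ is mapped one-to-one onto $\chi\in\mathbb R$, $|\psi|<\eta$, with $d\chi/d\xi_-=ph/2s^2$ and $d\psi/d\xi_+=ph/2c^2$. Since $d\theta_1d\theta_2=h\,d\xi_+d\xi_-/2$ and $p^2h=2c^2s^2(\cosh\chi+\cosh\psi)$,
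\begin{align}
d\theta_1d\theta_2=\frac{d\chi\,d\psi}{\cosh\chi+\cosh\psi}=\frac12\,d\sigma\,d\chi\,d\psi\;\delta(\gamma-\Phi),
\qquad \Phi=s^2\cosh\chi+c^2\cosh\psi .
\end{align}
Equation~\eqref{eq:chipsi} also gives $p\cos\theta_1=\partial_{\chi_1}\Phi$ and $p\cos\theta_2=-\partial_{\chi_2}\Phi$ at fixed $\sigma$. Integrating by parts turns $\delta(\gamma-\Phi)$ into a step function, which is one extra power of $I$. This proves the rules for $\cos\theta_i$.

\paragraph{Angular integrals.}
The measure is even in $\chi$ and in $\psi$, so exponentials may be replaced by hyperbolic cosines. In the variables $u=\sqrt2\,s\sinh(\chi/2)$ and $v=\sqrt2\,c\sinh(\psi/2)$, the constraint is the circle $u^2+v^2=\gamma-\sigma$. Equation~\eqref{eq:ang} then follows from
\begin{align}
\cosh\big[(n+\tfrac12)\chi\big]\,d\chi&=\frac{\sqrt2\,du}{s}\sum_{k=0}^n\binom{n+k}{2k}\Big(\frac{2u^2}{s^2}\Big)^k,\nnl
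\int du\,dv\;\delta(\gamma-\sigma-u^2-v^2)\,u^{2k}v^{2l}&=\pi\,\frac{(2k)!\,(2l)!}{4^{k+l}\,k!\,l!}\,\frac{(\gamma-\sigma)^{k+l}}{(k+l)!}.
\end{align}

%=================================================
\section{Intermediate expressions}
\label{app:tab}
%=================================================

Each bracket is the constant term of a Laurent polynomial in one variable $z$. For $\langle\ \rangle_1$, set $|\mu|=1$ and $\mu^2=z$, so that $\rho_2=\sigma+cs(z+1/z)$ and
\begin{align}
U_+\bar U_\lambda=A_\lambda-cs\big(e^{\psi+\lambda\chi}z+e^{\chi+\lambda\psi}/z\big).
\end{align}
The bracket $\langle\ \rangle_2$ follows from $\mu\leftrightarrow\nu$, $s\to-s$, $\psi\to-\psi$. For the mixed bracket, substitute $\bar\mu=(\bar\nu-s\mu)/c$ and $\nu=(\mu+s\bar\nu)/c$. With $f=1+e^{2\chi_1}$ and $g=1+e^{2\lambda\chi_2}$, for $r=1,2$,
\begin{align}
\big\langle\rho_1^i\rho_2^l\,\mu^{2-r}V_+^r\bar U_\lambda^2\big\rangle_\times
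=\frac{e^{(2\lambda-r)\psi}}{c^{2(i+l+2)}}\,[z^0]\,(1-sz)^i(1-sgz)^2\Big(1+\frac sz\Big)^l\Big(1+\frac{sf}{z}\Big)^r .
\end{align}

Applying Eq.~\eqref{eq:ang} gives
\begin{align}
\cF_\lambda=\sum_{m=0}^4I^{m+1}(d_m-x_m),\qquad \cG_j=\sum_{m=0}^4I^{m+2}(d_m-x_m),
\end{align}
where $d_m$ comes from the two diagonal brackets and $x_m$ from twice the mixed one. They are listed in Table~\ref{tab}. The remaining integrals are elementary, since $d\sigma=2\,d(s^2)=2\,d(c^2)$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{ccll}
\toprule
&$m$&$d_m$: coefficients of $1,s^2,s^4,\dots$&$x_m$: coefficients of $1,c^{-2},c^{-4},\dots$\\
\midrule
$\cF_+$&0&$0,2,10,24,32,22,6$&$-96,592,-1260,1130,-366$\\
&1&$0,26,94,152,124,40$&$0,-256,1184,-1780,1002,-150$\\
&2&$12,89,345,452,184$&$0,0,-464,1548,-1428,377,-45$\\
&3&$54,465,903,474$&$0,0,0,-528,1134,-411,75$\\
&4&$483,717,507$&$0,-105,-105,-105,-393,183,-45$\\
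\midrule
$\cF_-$&0&$0,2,10,24,32,22,6$&$-96,592,-1260,1130,-366$\\
&1&$0,-6,-34,-72,-68,-24$&$0,-320,2128,-4724,4346,-1430$\\
&2&$0,1,9,20,12$&$0,0,-688,4836,-11112,10489,-3525$\\
&3&$0,3,9,6$&$0,0,0,-912,6714,-15897,15345,-5250$\\
&4&$0$&$0,0,0,0,-576,4416,-10740,10575,-3675$\\
\midrule
$\cG_1$&0&$0,0,0,16,48,56,24$&$64,-800,2976,-4816,3584,-1008$\\
&1&$0,24,48,120,268,172$&$0,288,-3040,8928,-10460,4784,-500$\\
&2&$36,36,552,1338,810$&$0,0,720,-6384,13968,-10410,2250,-180$\\
&3&$186,2274,4314,2190$&$0,0,0,1056,-7776,11340,-3960,630$\\
&4&$3465,5685,2535$&$0,-525,-525,-525,195,-4845,2625,-675$\\
\midrule
$\cG_2$&0&$0,0,-16,-64,-112,-104,-40$&$0,-400,2056,-3824,3080,-912$\\
&1&$0,36,-168,-888,-1204,-520$&$0,0,-1384,5612,-7684,4016,-560$\\
&2&$24,72,-360,-1104,-720$&$0,0,0,-2640,7752,-6576,1680,-240$\\
&3&$204,2388,5268,3000$&$0,0,0,0,-2904,5124,-1380,240$\\
&4&$3180,8340,7500$&$0,-420,-420,-420,-420,-1860,300$\\
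\bottomrule
\end{tabular}
\caption{Integrands of $\cF_\pm$ and $\cG_j$. For $\cF_+$, $\cG_1$ and $\cG_2$, both $d_4$ and $x_4$ contain in addition the term $105/s^2$, $525/s^2$ and $420/s^2$ respectively. It cancels in the difference, as convergence requires.}
\label{tab}
\end{table}

For the contact term the same steps, with $r=1$, give
\begin{align}
\cB^0_{1+}&=\frac{4\delta^3(3\delta-10)}{\Gamma^4},\qquad
\cB^1_{1+}=-\frac{8\delta^3(1+9\delta)}{3\Gamma^3},\nnl
\cB^0_{1-}&=\frac{4\delta^3(5\delta-16)}{3\Gamma^4},\qquad
\cB^1_{1-}=\frac{8\delta^3(1-5\delta)}{3\Gamma^3},\nnl
\cB^0_{2+}&=-\frac{\delta^3}{6\Gamma^4}\big(236+62\delta+336\delta^2+535\delta^3+508\delta^4+297\delta^5+98\delta^6+14\delta^7\big),\nnl
\cB^1_{2+}&=-\frac{\delta^3}{3\Gamma^3}\big(8+88\delta+72\delta^2+100\delta^3+110\delta^4+72\delta^5+26\delta^6+4\delta^7\big),\nnl
\cB^0_{2-}&=-\frac{\delta^3}{6\Gamma^4}\big(124+50\delta^2+45\delta^3+18\delta^4+3\delta^5\big),\qquad
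\cB^1_{2-}=\frac{\delta^3(8-40\delta-10\delta^2)}{3\Gamma^3}.
\end{align}
Equation~\eqref{eq:B} follows using $p^2=4\delta\Gamma$ and $\gamma=1+2\delta$.

%=================================================
\section{Scalar waveforms at all spin orders}
\label{app:wave}
%=================================================

Set the spins to zero and take $b_1-b_2$ transverse and along $x$. The residue formula of Ref.~\cite{DGN} states that
\begin{align}
J(k)=\frac{1}{8\pi p}\int_{-\infty}^\infty\frac{dz}{\sqrt{1+z^2}}\;e^{ikb_1+iM_2bz}\sum_\pm\big(D_2\cA\big)_{w_2=w_\pm}+(1\leftrightarrow2),
\end{align}
where $w_\pm$ are the null vectors with $\bs L_2=M_2(z,\pm i\sqrt{1+z^2},1)$ up to the order of the two roots. For our amplitude $D_2\cA$ is homogeneous of degree two in $\omega$. The frequency integral in Eq.~\eqref{eq:obs} therefore gives $-\partial_t^2$ acting on a delta function. This fixes $z$ so that $w_\pm$ are orthogonal to $\bs R$, and then $b\sqrt{1+z^2}=r$. The coefficient of $\hat\alpha^*$ in $W$ is
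\begin{align}
-\frac{\kappa}{32\pi^2}\,\partial_t^2\bigg[\frac{1}{\omega_1r}\sum_\pm\frac{Y_+^2}{D_1}\bigg]_{k=n}+(1\leftrightarrow2).
\end{align}

The vectors $w_\pm$ are characterized by being null, orthogonal to $u_2$ and $\bs R$, and normalized to $u_1w_\pm=\omega_1$. These conditions are covariant and refer only to the worldlines, so the result holds for any $b_i$. In the rest frame of body 2 their solution is
\begin{align}
\bs w_\pm=-\omega_1\frac{\bs u_T\pm i\hat{\bs R}\times\bs u_T}{p^2-u_\parallel^2},\qquad \bs u_T=\bs u-u_\parallel\hat{\bs R}.
\end{align}
On this pole $D_1=-2\bs n\cdot\bs w$ and $Y_+=\gamma D_1/2-\omega_1\omega_2-i\bs u\cdot(\bs n\times\bs w)$. Substituting,
\begin{align}
D_1=2\omega_1d_\pm,\qquad Y_+=\omega_1\big[(\gamma\mp u_\parallel)d_\pm-(\omega_2\mp n_\parallel)\big],\qquad
d_\pm=\frac{q\mp ie}{p^2-u_\parallel^2}=\frac{\omega_2^2-n_\parallel^2}{q\pm ie}.
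\end{align}
Summing over the two roots and using $\bs u\cdot\bs n=\gamma\omega_2-\omega_1$ gives $\sum_\pm Y_+^2/D_1=\omega_1rH_{12}$. We restore the spins by $b_i\to b_i+ia_i$ and add the complex conjugate, which is the other helicity. This yields Eq.~\eqref{eq:W}.

\begin{thebibliography}{99}
\bibitem{LIGO} LIGO Scientific and Virgo Collaborations, \emph{Observation of gravitational waves from a binary black hole merger}, arXiv:1602.03837.
\bibitem{KMOC} D.~A.~Kosower, B.~Maybee and D.~O'Connell, \emph{Amplitudes, observables, and classical scattering}, arXiv:1811.10950.
\bibitem{CGKO} A.~Cristofoli, R.~Gonzo, D.~A.~Kosower and D.~O'Connell, \emph{Waveforms from amplitudes}, arXiv:2107.10193.
\bibitem{KT} S.~J.~Kov\'acs and K.~S.~Thorne, \emph{The generation of gravitational waves. III}, Astrophys. J. {\bf 217} (1977) 252.
\bibitem{DGN} S.~De~Angelis, R.~Gonzo and P.~P.~Novichkov, \emph{Spinning waveforms from KMOC at leading order}, arXiv:2309.17429.
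\bibitem{AHHH} R.~Aoude, K.~Haddad, C.~Heissenberg and A.~Helset, \emph{Leading-order gravitational radiation to all spin orders}, arXiv:2310.05832.
\bibitem{BBCGT} A.~Brandhuber, G.~R.~Brown, G.~Chen, J.~Gowdy and G.~Travaglini, \emph{Resummed spinning waveforms from five-point amplitudes}, arXiv:2310.04405.
\bibitem{HPRZ} E.~Herrmann, J.~Parra-Martinez, M.~S.~Ruf and M.~Zeng, \emph{Gravitational bremsstrahlung from reverse unitarity}, arXiv:2101.07255.
\bibitem{RVW} M.~M.~Riva, F.~Vernizzi and L.~K.~Wong, \emph{Gravitational bremsstrahlung from spinning binaries in the post-Minkowskian expansion}, arXiv:2205.15295.
\bibitem{4PM} \emph{Radiative losses of spinning bodies at fourth post-Minkowskian order}, arXiv:2612.29283.
\bibitem{BJM} L.~Bernard, T.~Jain and S.~Mougiakakos, \emph{Scattering angle at 3PM in scalar-tensor theories using the PM-EFT formalism}, arXiv:2601.17503.
\bibitem{ADLW} G.~L.~Almeida, Y.~Du, Z.~Liu and H.~Wang, \emph{Conservative binary dynamics to third post-Minkowskian order beyond General Relativity}, arXiv:2602.08876.
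\bibitem{YSYT} K.~Yagi, L.~C.~Stein, N.~Yunes and T.~Tanaka, \emph{Post-Newtonian, quasi-circular binary inspirals in quadratic modified gravity}, arXiv:1110.5950.
\bibitem{FM1} A.~Falkowski and P.~Marinellis, \emph{Spinning waveforms of scalar radiation in quadratic modified gravity}, arXiv:2407.16457.
\bibitem{FM2} A.~Falkowski and P.~Marinellis, \emph{On-shell approach to scalar hair in spinning binaries}, arXiv:2411.12909.
\bibitem{NJ} E.~T.~Newman and A.~I.~Janis, \emph{Note on the Kerr spinning-particle metric}, J. Math. Phys. {\bf 6} (1965) 915.
\bibitem{Vines} J.~Vines, \emph{Scattering of two spinning black holes in post-Minkowskian gravity, to all orders in spin, and effective-one-body mappings}, arXiv:1709.06016.
\bibitem{AHO} N.~Arkani-Hamed, Y.-t.~Huang and D.~O'Connell, \emph{Kerr black holes as elementary particles}, arXiv:1906.10100.
\bibitem{ADGR} F.~Alessio, V.~Del~Duca, R.~Gonzo and E.~Rosi, \emph{Gravitational amplitudes in the Regge limit: waveforms, shock waves and unitarity cuts}, arXiv:2601.21687.
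\bibitem{KF} H.~L.~Krall and O.~Frink, \emph{A new class of orthogonal polynomials: the Bessel polynomials}, Trans. Amer. Math. Soc. {\bf 65} (1949) 100.
\end{thebibliography}

\end{document}
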